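\documentclass{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\vf}{\varphi}
\newcommand{\vk}{\varkappa}
\newcommand{\ze}{\zeta}
\newcommand{\si}{\sigma}
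\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\let\wh=\widehat
\let\ov=\overline

\title{\bf Universality of polynomial hulls of orbits\\ of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact Lie group whose semisimple rank is large with
respect to $n$. We construct an orbit $M$ in a finite dimensional
$G$-module such that every polynomially convex compact subset of the
unit polydisc in $\bbC^n$ is a plane section of the polynomial hull
$\wh M$. Moreover, $\wh M\setminus M$ has a point which lies on no
analytic disc. The proof rests on an exact description of the plane
sections of hulls of orbits and of semialgebraic sets defined over
$\bbQ$: they are the polynomially convex compact sets with recursively
enumerable complement. On the other hand, if an invariant function
algebra on a homogeneous space of any compact Lie group is not
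self-conjugate, then every nonempty open subset of its maximal ideal
space contains an analytic disc.
\end{abstract}

\section{Introduction}
Let $M=Gv$ be an orbit of a compact Lie group $G$ in a finite
dimensional complex $G$-module $V$. Its {\it polynomial hull}
\[
\wh M=\{z\in V:\ |p(z)|\leq\max\nolimits_M|p|\ \text{ for all
holomorphic polynomials }p\}
\]
is the maximal ideal space of $P(M)$, the uniform closure of the
polynomials on $M$. More generally, a closed $G$-invariant unital
subalgebra $A$ of $C(G/H)$ is called an {\it invariant function
algebra}. The algebras $P(Gv)$ are those which are generated by a
finite dimensional invariant subspace. Two problems run through the
work on this subject:
\begin{itemize}
\item[1)] to describe the hulls $\wh M$ and the maximal ideal spaces
$\cM_A$;
\item[2)] to find out to what extent they are made of analytic discs.
\end{itemize}
By an {\it analytic disc} we mean a nonconstant holomorphic mapping
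of the open unit disc $\bbD$; nothing is required of its boundary.

In the cases where the first problem has been solved, the answer is
simple. Bi-invariant algebras on semisimple groups are self-conjugate
(Gangolli \cite{Ga}, Wolf \cite{Wo}), and on arbitrary compact groups
their maximal ideal spaces are glued from complex Lie semigroups
(Gichev \cite{Gi23}). For isotropy groups of bounded symmetric domains
(Kaup and Zaitsev \cite{KZ}, Kaup \cite{Ka}) and for finite extensions
of tori with connected complex orbits (\cite{Gi07}), $\wh M$ is given
by finitely many explicit inequalities. Gichev and Latypov \cite{GL}
proved that $\wh M=M$ if and only if $G^\bbC v$ is closed and $M$ is
its real form; in the remaining cases, they found an analytic annulus
or strip attached to $M$. If $M$ is a commutative homogeneous space,
then $\cM_A$ is fibred over a homogeneous space and each fibre has a
distinguished fixed point (Gichev \cite{Gi08}). No description has
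been available for a general orbit.

As to the second problem, a nontrivial hull of a compact set may
contain no analytic disc (Stolzenberg \cite{St}, Wermer \cite{We}).
The set can be chosen in the torus $\bbT^2$ (Alexander \cite{Al98}),
and it can be a smooth manifold (\cite{ISW}). These examples come from
infinite processes, while an orbit is a homogeneous real algebraic
manifold. It is pointed out in \cite{Gi08} that no antisymmetric
invariant algebra without analytic structure was known. (An algebra is
{\it antisymmetric} if its real functions are constant.) A single
point lying on no disc does occur for the algebra on $\bbT^2$ defined
by an irrational halfplane (\cite[Ch.~VII]{Gam}), but this algebra is
not finitely generated.

In this paper, we show that the first problem contains the problem of
describing all polynomially convex sets, and that the Stolzenberg
phenomenon does occur at some points of hulls of orbits. The {\it
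semisimple rank} of $G$ is the rank of $[\frg,\frg]$.
\begin{theorem}\label{univ}
For each $n\geq2$ there exists $r$ such that every compact Lie group
$G$ of semisimple rank at least $r$ has a finite dimensional module
$V$ and an orbit $M\subset V$ with the following properties:
\begin{itemize}
\item[\rm(a)] there is a complex affine embedding
$\vk:\bbC\times\bbC^n\to V$ such that every polynomially convex
compact set $Z\subseteq\ov\bbD{}^n$ is equal to
$\{z:\,\vk(\tau,z)\in\wh M\}$ for some $\tau\in[0,1]$;
\item[\rm(b)] some point of $\wh M\setminus M$ lies on no analytic
disc in $\wh M$.
\end{itemize}
For $G=\rU(2)^k$ with a suitable $k$, there is such an orbit for which
$P(M)$ is antisymmetric and the invariant probability measure is
multiplicative on $P(M)$.
\end{theorem}
Thus, one hull has the Mandelbrot set, all Cantor subsets of a segment,
and all the planar examples of Stolzenberg type among its parallel
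sections, up to scaling. In particular, it is not definable in any
o-minimal structure.

The theorem comes from an exact description of the sections which are
defined over $\bbQ$. A bounded subset of $\bbR^k$, or of
$\bbC^m=\bbR^{2m}$, will be called {\it elementary} if it is obtained
by finite unions and intersections from sets $\{g\geq0\}$, where $g$
is a polynomial with rational coefficients. A set is {\it effectively
closed} if its complement is the union of a recursively enumerable
family of open balls with rational centres and radii. For
$d=(d_1,\dots,d_k)$, let $\cP_d$ be the space of polynomials on
$(\bbC^2)^k$ which are homogeneous of degree $d_j$ in the $j$-th
factor, with the basis of monomials. A finite direct sum of these
spaces is a {\it standard module} of $\rU(2)^k$. Complex vectors and
affine mappings are {\it rational} if their entries belong to
$\bbQ(i)$.
\begin{theorem}\label{arith}
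For a set $Z\subset\bbC^n$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(1)] $Z$ is compact, polynomially convex, and effectively
closed;
\item[\rm(2)] $Z=\{z:\,(z,0)\in\wh Y\}$ for an elementary set $Y$ in
some space $\bbC^n\times\bbC^m$;
\item[\rm(3)] $Z=\vk^{-1}(\wh M)$, where $M$ is the orbit of a
rational vector in a standard module $V$ of some group $\rU(2)^k$ and
$\vk:\bbC^n\to V$ is a rational affine embedding.
\end{itemize}
\end{theorem}
\begin{corollary}\label{undec}
There is an orbit $M$ of a rational vector in a standard module such
that no algorithm decides whether a given rational vector belongs to
$\wh M$.
\end{corollary}
The construction also gives a local version of Stolzenberg's example
for real algebraic sets.
\begin{corollary}\label{algeb}
For any compact $X\subseteq\bbT^n$ there is a compact real algebraic
set $Y\subset\bbT^n\times\bbC^m$ such that
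$\wh Y\setminus(\bbT^n\times\bbC^m)=(\wh X\setminus X)\times\{0\}$.
In particular, the hull of a compact real algebraic set can have a
nonempty relatively open subset which is disjoint from the set and
contains no analytic disc.
\end{corollary}
This cannot happen for orbits. The next theorem needs neither
commutativity nor finite generation, and it shows that the points in
Theorem~\ref{univ},~(b), never fill an open set.
\begin{theorem}\label{dense}
Let $A$ be an invariant function algebra on a homogeneous space of a
compact Lie group. If $A$ is not self-conjugate, then every nonempty
open subset of $\cM_A$ contains an analytic disc.
\end{theorem}

The idea behind Theorems~\ref{univ} and~\ref{arith} is that hulls
evaluate quantifiers. The centre of a circle belongs to the hull of a
closed subset if and only if this subset contains {\it every} point of
the circle. The common centre of a family of circles belongs to the
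hull of their union if and only if there {\it exists} a circle in the
family. A gluing lemma makes the section of one hull the input for the
next one. An explicit family of discs produces the integers, and the
Davis--Putnam--Robinson--Matiyasevich theorem then yields all
effectively closed sets. Finally, the hull of any elementary set is
transferred to an orbit of $\rU(2)^k$. The rank $r$ obtained in this
way is large, and we do not know its least possible value.

Hulls which are not exhausted by attaching discs once are well known
(see, for example, \cite{Al94}). So is the principle that a little
periodicity added to the real field gives all of arithmetic (see
\cite{Hi}). The strips in the proof of Theorem~\ref{dense} are those
which Gichev and Latypov used in \cite{GL} for a single finite
dimensional orbit.

\section{Auxiliary material}
Let $\bbT=\partial\bbD$ and
$\bbT_\pm=\{\ze\in\bbT:\,\pm\re\ze\geq0\}$. We write $\hull(Y)$ or
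$\wh Y$ for the polynomial hull of a compact set $Y\subset\bbC^m$; the
hull of the empty set is empty. A point $a$ belongs to $\wh Y$ if and
only if it has a {\it representing measure}, i.e., a probability
measure $\mu$ on $Y$ such that $p(a)=\int p\,d\mu$ for all polynomials
$p$. A polynomial mapping $\pi$ takes $\wh Y$ into $\hull(\pi(Y))$,
and the hull of a product is the product of the hulls. For
$Y\subset\bbC^n\times\bbC^m$, set
\[
Y_z=\{x\in\bbC^m:\,(z,x)\in Y\},\qquad
\Sec Y=\{z\in\bbC^n:\,(z,0)\in\wh Y\}.
\]

A compact set $J\subset\bbC^n$ will be called {\it thin} if
$P(J)=C(J)$. Thin sets are polynomially convex. Closed subsets and
products of thin sets are thin, and so are compact subsets of $\bbR^n$
and proper closed subsets of $\bbT$.
\begin{lemma}\label{fibre}
Let $Y\subset\bbC^m$ be compact, $\pi:\bbC^m\to\bbC^n$ be a polynomial
mapping, and $c\in\bbC^n$. Suppose that either
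\begin{itemize}
\item[\rm(i)] $\pi(Y)$ is contained in a thin set $J$, or
\item[\rm(ii)] $\pi(Y)\subseteq\ov\bbD{}^n$ and $c\in\bbT^n$.
\end{itemize}
Then $\wh Y\cap\pi^{-1}(c)=\hull(Y\cap\pi^{-1}(c))$. An analytic disc
in $\wh Y$ which meets this set is contained in it.
\end{lemma}
\begin{proof}
Let $\mu$ represent $a\in\wh Y\cap\pi^{-1}(c)$. In case (i), the
measure $\pi_*\mu$ is multiplicative on $C(J)$, so it is the point
mass at $c$. In case (ii), each component of $\pi$ is bounded by $1$
and has mean value of modulus $1$. In both cases, $\mu$ is carried by
$\pi^{-1}(c)$. This proves one inclusion, and the other is obvious.

Let $\la$ be a disc in $\wh Y$ which meets $\pi^{-1}(c)$. In case (i),
$\pi\circ\la$ takes its values in $\wh J=J$, where the functions
$\bar z_j$ are uniform limits of polynomials. Hence $\pi\circ\la$ is
holomorphic and antiholomorphic, i.e., constant. In case (ii), it is
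constant by the maximum principle.
\end{proof}
\begin{lemma}\label{far}
Let $Q\subset\bbC^m$ be compact and $\pi$ be a polynomial mapping. If
$c\in\pi(Q)$ lies on no analytic disc in $\pi(Q)$, then some point of
$Q\cap\pi^{-1}(c)$ lies on no analytic disc in $Q$.
\end{lemma}
\begin{proof}
Take a point $a$ of the greatest Euclidean norm in $Q\cap\pi^{-1}(c)$.
If $\la:\bbD\to Q$ is holomorphic and passes through $a$, then
$\pi\circ\la\equiv c$. Therefore, $|\la|$ attains its maximum, and
$\la$ is constant.
\end{proof}

We shall use Rossi's local maximum modulus principle
(\cite[Ch.~III, \S8]{Gam}): if $\Omega$ is open in $\wh Y$ and
disjoint from $Y$, then $\Omega$ lies in the hull of its boundary
relative to $\wh Y$.
\begin{lemma}\label{glue}
Let $Y_1,\dots,Y_l\subset\bbC^n\times\bbC^m$ be compact and $Y_j^*$ be
the image of $Y_j$ under the embedding into $\bbC^n\times(\bbC^m)^l$
which identifies $\bbC^m$ with the $j$-th factor. Set
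$Y=\bigcup Y_j^*$ and $Z=\bigcup\Sec Y_j$. Then
\begin{equation}\label{glued}
\wh Y=(\wh Z\times\{0\})\cup\bigcup\nolimits_j\hull(Y_j^*).
\end{equation}
In particular, $\Sec Y=\wh Z$.
\end{lemma}
\begin{proof}
The right side is contained in $\wh Y$, since
$Z\times\{0\}\subseteq\wh Y$. Let $a\in\wh Y$, and suppose that
$\ell(a)\neq0$ for a coordinate function $\ell$ of the $j$-th factor.
This function vanishes on $Y\setminus Y_j^*$. Thus, for any polynomial
$p$ and all $N\geq1$,
\[
|\ell(a)|\,|p(a)|^N\leq\max\nolimits_Y|\ell|\cdot
\big(\max\nolimits_{Y_j^*}|p|\big)^N.
\]
Taking roots and letting $N\to\infty$, we get $a\in\hull(Y_j^*)$.
Hence the set $\Omega=\wh Y\setminus\bigcup\hull(Y_j^*)$ lies in
$\bbC^n\times\{0\}$. It is open in $\wh Y$ and disjoint from $Y$. Its
relative boundary is contained both in $\bbC^n\times\{0\}$ and in
$\bigcup\hull(Y_j^*)$, hence in $Z\times\{0\}$. By Rossi's principle,
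$\Omega\subseteq\wh Z\times\{0\}$.
\end{proof}

Two facts from logic are needed. By Tarski's theorem (\cite{Ta}), the
truth of first order sentences about the ordered field $\bbR$ is
decidable. In particular, one can decide whether a rational ball
misses an elementary set, so that
\begin{equation}\label{effec}
\text{the intersection of a computable sequence of elementary sets
is effectively closed.}
\end{equation}
By the Davis--Putnam--Robinson--Matiyasevich theorem (\cite{Ma}),
every recursively enumerable set of tuples of positive integers is a
coordinate projection of the set of positive integer zeros of a
polynomial with integer coefficients.

\section{Sections of hulls of semialgebraic sets}
We say that $S\subset\bbR^k$ is {\it representable} if $S=\Sec Y$ for
an elementary set $Y$ which lies in
$\bbR^k\times\bbC^m\subset\bbC^k\times\bbC^m$. Such a set is compact.
By Lemma~\ref{fibre}, the equality $S=\Sec Y$ means that
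\begin{equation}\label{repre}
t\in S\quad\Longleftrightarrow\quad0\in\hull(Y_t).
\end{equation}
A subset of $\bbC^n$ is called representable if it is representable as
a subset of $\bbR^{2n}$.
\begin{lemma}\label{basic}
Elementary sets are representable. If $S,S'\subset\bbR^k$ are
representable, $Q\subset\bbR^l$ is elementary, and
$\alpha:\bbR^l\to\bbR^k$ is a polynomial mapping with rational
coefficients, then $S\cap S'$ and $Q\cap\alpha^{-1}(S)$ are
representable.
\end{lemma}
\begin{proof}
An elementary set $Q$ is represented by $Q\times\{0\}$. Let $Y,Y'$
represent $S,S'$. By (\ref{repre}), the set with the fibres
$Y_t\times Y'_t$ represents $S\cap S'$, and the set with the fibres
$Y_{\alpha(s)}$, $s\in Q$, represents $Q\cap\alpha^{-1}(S)$.
\end{proof}
In (\ref{repre}), $t$ is only a parameter, and the hull is taken in
the other variables. The following proposition allows us to take the
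hull of the resulting set.
\begin{proposition}\label{stage}
Let $X\subset\bbC^n$ be representable. Suppose that
$X\subseteq J=J_1\cup\dots\cup J_l$, where the sets $J_j$ are thin and
elementary. Then there exists an elementary set
$Y\subset J\times\bbC^m$ such that
\[
\Sec Y=\wh X,\qquad
\wh Y\setminus(J\times\bbC^m)=(\wh X\setminus J)\times\{0\}.
\]
\end{proposition}
\begin{proof}
Let $Y'\subset\bbR^{2n}\times\bbC^{m'}$ represent $X$. We consider
$Y'$ as a subset of $\bbC^n\times\bbC^{m'}$, which does not change the
fibres $Y'_z$, and set $Y_j=Y'\cap(J_j\times\bbC^{m'})$. By
Lemma~\ref{fibre},~(i), $\wh Y_j$ lies over $J_j$ and has the fibres
$\hull(Y'_z)$, $z\in J_j$. According to (\ref{repre}),
$\Sec Y_j=X\cap J_j$. It remains to apply Lemma~\ref{glue}.
\end{proof}
\begin{lemma}\label{quant}
If $S\subset\bbR^k\times[0,1]$ is representable, then so are the sets
\begin{align*}
S_\exists&=\{t:\,(t,s)\in S\ \text{ for some }s\in[0,1]\},\\
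S_\forall&=\{t:\,(t,s)\in S\ \text{ for all }s\in[0,1]\}.
\end{align*}
\end{lemma}
\begin{proof}
Let $Q\subset\bbR^k$ be a rational cube such that
$S\subseteq Q\times[0,1]$. Set
\[
X=\{(t,\ze):\ t\in Q,\ \ze\in\bbT,\ (t,(\re\ze)^2)\in S\}
\subset\bbC^k\times\bbC.
\]
This set is representable by Lemma~\ref{basic}, and it is covered by
the thin elementary sets $Q\times\bbT_\pm$. By Lemma~\ref{fibre},
$(t,0)\in\wh X$ if and only if $0\in\hull(X_t)$, i.e., $X_t=\bbT$.
This is equivalent to $t\in S_\forall$. Let $Y$ be given by
Proposition~\ref{stage}. Then $Y\subset\bbR^k\times\bbC^{1+m}$, and
$(t,0,0)\in\wh Y$ exactly when $(t,0)\in\wh X$. Hence $Y$ represents
$S_\forall$.

For $S_\exists$, we take
\begin{align*}
J_\pm&=\{(t,\ze,s\ze):\ t\in Q,\ s\in[0,1],\ \ze\in\bbT_\pm\},\\
X&=\{(t,\ze,s\ze):\ (t,s)\in S,\ \ze\in\bbT\}.
\end{align*}
If $\eta$ denotes the last coordinate, then $s=\bar\ze\eta$ on these
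sets. Therefore, $J_\pm$ are elementary, and $X$ is representable by
Lemma~\ref{basic}. Since $\bar\ze\in P(\bbT_\pm)$, the algebra
$P(J_\pm)$ contains $t,s,\ze,\bar\ze$; thus, $J_\pm$ are thin by the
Stone--Weierstrass theorem. The fibre $X_t$ is a union of circles which
bound linear discs centred at zero. Hence $0\in\hull(X_t)$ if and only
if $X_t\neq\emptyset$, i.e., $t\in S_\exists$. We conclude as before.
\end{proof}

The integers appear in the next lemma. It rests on the fact that
$e^{iby}$ is a function of $e^{iay}$, $y\in\bbR$, only if $b$ is an
integer multiple of $a$.
\begin{lemma}\label{integ}
The set $\Lambda=\{0,1,\frac12,\frac13,\dots\}$ is representable.
\end{lemma}
\begin{proof}
For $s\in[0,1]$ and $r\in[\frac12,1]$, let $Y_{s,r}\subset\bbC^3$
consist of all points $(\ze,u,w)$ which satisfy one of the following
two conditions:
\begin{align}
&\ze\in\bbT_-,\quad|u|=r^2,\quad|w|=\tfrac14;\nonumber\\
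&\ze\in\bbT_+,\quad|u|=|w|=1,\quad
|s^2(w-1)-s(u-1)|\leq|u-1|^2.\label{pinch}
\end{align}
After the translation by $-(0,r,\frac12)$, these sets are the fibres
of an elementary set. By Lemma~\ref{quant}, it suffices to prove that
$s\in\Lambda$ if and only if $(0,r,\frac12)\in\hull(Y_{s,r})$ for some
$r\in[\frac12,1]$.

The function $h(\ze)=1-\frac4\pi\arctan\ze$ maps $\bbD$ conformally
onto the strip $0<\re h<2$, and $h(0)=1$. It extends continuously to
$\ov\bbD\setminus\{\pm i\}$, taking the open right semicircle onto
$i\bbR$ and the open left one onto $2+i\bbR$. The disc
\[
\la(\ze)=\big(\ze,\,r^{h(\ze)},\,2^{-h(\ze)}\big)
\]
is bounded and has the centre $(0,r,\frac12)$. We claim that
\begin{equation}\label{rigid}
(0,r,\tfrac12)\in\hull(Y_{s,r})\quad\Longleftrightarrow\quad
\la(\bbT\setminus\{\pm i\})\subseteq Y_{s,r}.
\end{equation}
The implication from right to left is the maximum principle for
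bounded holomorphic functions. Conversely, let $\mu$ be a representing
measure for the centre on $Y_{s,r}$. Its projection to the coordinate
$\ze$ represents $0$ on $\bbT$, so it is the normalized Lebesgue
measure. For $0<\rho<1$, the function $u\,r^{-h(\rho\ze)}$ is a
uniform limit of polynomials on $\ov\bbD{}^3$, is bounded there by
$4$, and equals $1$ at the centre. Letting $\rho\to1$, we get
\[
\int u\,r^{-h(\ze)}\,d\mu=1.
\]
The integrand has modulus $1$ almost everywhere. Therefore,
$u=r^{h(\ze)}$ almost everywhere with respect to $\mu$, and similarly
$w=2^{-h(\ze)}$. Thus, $\la(\ze)\in Y_{s,r}$ for almost all
$\ze\in\bbT$ and, by continuity, for all $\ze\neq\pm i$. This proves
(\ref{rigid}).

Set $a=-\log r$ and $b=\log2$. The only nontrivial requirement in the
right side of (\ref{rigid}) is the inequality in (\ref{pinch}):
\begin{equation}\label{ally}
|s^2(e^{iby}-1)-s(e^{iay}-1)|\leq|e^{iay}-1|^2\quad
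\text{for all}\quad y\in\bbR.
\end{equation}
It holds if $s=0$. Suppose that it holds and $s>0$. Dividing by $|y|$
and letting $y\to0$, we get $a=sb>0$. Then the substitution $y=2\pi/a$
gives $e^{2\pi i/s}=1$; hence $s\in\Lambda$. Finally, let $s=1/N$,
where $N$ is a positive integer. Take $r=2^{-1/N}$, so that $b=Na$.
For $|u|=1$,
\[
|u^N-1-N(u-1)|=|u-1|\,\Big|\sum\nolimits_{j=0}^{N-1}(u^j-1)\Big|
\leq N^2|u-1|^2,
\]
which is (\ref{ally}) multiplied by $N^2$.
\end{proof}
\begin{proposition}\label{allre}
Every effectively closed compact set $S\subset\bbR^k$ is
representable.
\end{proposition}
\begin{proof}
Let $Q$ be a rational cube containing $S$. Any rational open ball has
the form $\{t:\,B(t,\nu)<0\}$, where
\[
B(t,\nu)=\sum\nolimits_{j=1}^k(\nu_{k+2}t_j-\nu_j+\nu_{k+1})^2
-\nu_{k+3}^2
\]
and $\nu_1,\dots,\nu_{k+3}$ are positive integers. By the
Davis--Putnam--Robinson--Matiyasevich theorem, there is an integer
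polynomial $D(\nu_1,\dots,\nu_l)$, $l\geq k+3$, such that the balls
corresponding to its positive integer zeros have the union
$\bbR^k\setminus S$. Thus, $t\in S$ if and only if, for each tuple
$\nu$ of positive integers,
\begin{equation}\label{dioph}
D(\nu)^2\geq1\quad\text{or}\quad B(t,\nu)\geq0.
\end{equation}
Let $W$ be the set of all $(t,\si)\in Q\times[0,1]^l$ such that either
$\si_1\cdots\si_l=0$ or (\ref{dioph}) holds for
$\nu=(1/\si_1,\dots,1/\si_l)$. Multiplying the inequalities by a high
power of $\si_1\cdots\si_l$, we see that $W$ is elementary. For
$t\in Q$,
\[
t\in S\quad\Longleftrightarrow\quad(t,\si)\in W\quad
\text{for all}\quad\si\in\Lambda^l.
\]
To replace the quantifier over $\Lambda$ by quantifiers over $[0,1]$,
we use rounding. Set
\[
R=\{(s,\si)\in[0,1]\times\Lambda:\ 2|s-\si|\leq s\si\}.
\]
For $s>0$, the inequality means that $\si>0$ and
$|1/\si-1/s|\leq\frac12$; for $s=0$, it means that $\si=0$. Hence each
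$s\in[0,1]$ is related to some $\si$, and each $s\in\Lambda$ is
related only to itself. Consequently, $t\in S$ if and only if for all
$s\in[0,1]^l$ there exists $\si\in[0,1]^l$ such that
\[
(t,\si)\in W\quad\text{and}\quad(s_j,\si_j)\in R,\quad j=1,\dots,l.
\]
The set of these triples $(t,s,\si)$ is representable by
Lemmas~\ref{basic} and~\ref{integ}. Applying Lemma~\ref{quant} $2l$
times, we get the proposition.
\end{proof}

Now we pass from real parameters to complex coordinates.
\begin{proposition}\label{compl}
Let $X\subset\bbC^n$ be compact and effectively closed. Then there is
an elementary set $Y\subset\bbC^n\times\bbC^m$ such that
$\Sec Y=\wh X$ and the following is true: if some point of
$\wh X\setminus X$ lies on no analytic disc in $\wh X$, then some
point of $\wh Y\setminus Y$ lies on no analytic disc in $\wh Y$.
\end{proposition}
\begin{proof}
Let $Q\subset\bbC^n$ be a rational cube containing $X$. Set
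\begin{align*}
J_\pm&=\{(z,\ze,\ze\bar z):\ z\in Q,\ \ze\in\bbT_\pm\},\qquad
J=J_+\cup J_-,\\
X'&=\{(z,\ze,\ze\bar z):\ z\in X,\ \ze\in\bbT\}.
\end{align*}
The sets $J_\pm$ are elementary. They are thin, since $P(J_\pm)$
contains $z,\ze,\bar\ze$ and $\bar z=\bar\ze\cdot\ze\bar z$. By
Proposition~\ref{allre} and Lemma~\ref{basic}, $X'$ is representable.
Let $\pi$ be the projection to the coordinate $z$. Clearly,
$\pi(\hull(X'))\subseteq\wh X$. The discs $\ze\to(z,\ze,\ze\bar z)$,
$z\in X$, show that $\hull(X')$ contains $X\times\{0\}$, hence
$\wh X\times\{0\}$. Therefore,
\[
\{z:\,(z,0,0)\in\hull(X')\}=\pi(\hull(X'))=\wh X.
\]
Let $Y$ be the set which Proposition~\ref{stage} assigns to $X'$ and
$J$. If we include all coordinates except for $z$ into the second
factor, then $\Sec Y=\wh X$.

Suppose that $c\in\wh X\setminus X$ lies on no disc in $\wh X$. By
Lemma~\ref{far}, there is $a\in\hull(X')$ which lies on no disc in
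$\hull(X')$ and satisfies $\pi(a)=c$. If $a\in J$, then its coordinate
$\ze$ has some value $\ze_0\in\bbT$. By Lemma~\ref{fibre},~(ii), $a$
belongs to the hull of the thin set $X'\cap\{\ze=\ze_0\}$. Then
$a\in X'$ and $c\in X$, a contradiction. Thus, $a\notin J$. According
to Proposition~\ref{stage}, $(a,0)\in\wh Y\setminus Y$, and $\wh Y$
coincides with $\hull(X')\times\{0\}$ near this point. Hence no disc
in $\wh Y$ passes through it.
\end{proof}

A single real parameter is enough to encode an arbitrary compact set.
\begin{lemma}\label{unise}
There is an effectively closed compact set
$U\subset\bbC\times\bbC^n$, contained in $[0,1]\times\ov\bbD{}^n$,
such that each compact subset of $\ov\bbD{}^n$ is a fibre $U_\tau$,
$\tau\in[0,1]$.
\end{lemma}
\begin{proof}
Let $B_1,B_2,\dots$ be a computable list of all rational open balls in
$\bbC^n$. Let $U^l$ be the union, over all
$\epsilon\in\{0,1\}^l$, of the sets
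\[
\Big(\sum\nolimits_{j\leq l}2\epsilon_j3^{-j}+[0,3^{-l}]\Big)\times
\Big(\ov\bbD{}^n\setminus
\bigcup\nolimits_{j\leq l,\ \epsilon_j=1}B_j\Big).
\]
By (\ref{effec}), $U=\bigcap U^l$ is effectively closed. Given a
compact set $X\subseteq\ov\bbD{}^n$, put $\epsilon_j=1$ if
$B_j\cap X=\emptyset$ and $\epsilon_j=0$ otherwise. Then $U_\tau=X$
for $\tau=\sum2\epsilon_j3^{-j}$.
\end{proof}
\begin{proof}[Proof of Corollary~\ref{algeb}]
Choose $\tau$ such that $U_\tau=X$. By Proposition~\ref{allre}, $U$ is
representable. Fixing $\tau$ in a set which represents $U$, we get a
compact set $Y'\subset\bbC^n\times\bbC^{m'}$ such that
$X=\{z:\,0\in\hull(Y'_z)\}$. It is a finite union of finite
intersections of sets $\{g\geq0\}$, where the polynomials $g$ now have
real coefficients. Let $J_j$ run over the $2^n$ products of the
semicircles $\bbT_\pm$, and let $Y_j=Y'\cap(J_j\times\bbC^{m'})$. As
in Proposition~\ref{stage}, $\Sec Y_j=X\cap J_j$. Write
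$Y_j=\bigcup_a\bigcap_{b=1}^l\{g_{ab}\geq0\}$, with the same $l$ for
all $j$, and set
\[
\tilde Y_j=\bigcup\nolimits_a\{(y,u)\in\bbC^{n+m'}\times\bbC^l:\
g_{ab}(y)=|u_b|^2\ \text{ for all }b\}.
\]
This is a compact real algebraic set. It projects onto $Y_j$ and is
invariant under the rotations $u\to\ze u$, $\ze\in\bbT$. Hence its
hull projects into $\wh Y_j$ and contains $\wh Y_j\times\{0\}$. Thus,
$\hull(\tilde Y_j)$ lies over $J_j$ and $\Sec\tilde Y_j=X\cap J_j$.
Let $Y$ be obtained from the sets $\tilde Y_j$ as in Lemma~\ref{glue}.
It is real algebraic, and the desired equality follows from
(\ref{glued}), since $\wh X\cap\bbT^n=X$ by Lemma~\ref{fibre},~(ii).

Alexander \cite{Al98} constructed a compact set $X\subset\bbT^2$ such
that $\wh X\neq X$ and $\wh X$ contains no analytic disc. It gives the
last assertion.
\end{proof}

\section{Hulls of orbits}
Let $G=\rU(2)^k$, $V=\cP_{d^1}\oplus\dots\oplus\cP_{d^N}$ be a
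standard module, and $(x_j,y_j)$ be the coordinates in the $j$-th
factor of $(\bbC^2)^k$. We treat $w\in V$ as a polynomial mapping
$w(x,y)$ from $(\bbC^2)^k$ to $\bbC^N$; the group acts by changes of
variables. Let $\Sigma=(S^3)^k$ be the product of the unit spheres and
$\one=(1,\dots,1)$. Define linear mappings $\pi:V\to\bbC^N$ and
$\iota:\bbC^N\to V$ by
\[
\pi(w)=w(\one,0),\qquad
\iota(c)=(c_1x^{d^1},\dots,c_Nx^{d^N}),
\]
where $x^d=x_1^{d_1}\cdots x_k^{d_k}$. They are rational, and
$\pi\circ\iota$ is the identity.
\begin{lemma}\label{retra}
Let $v\in V$, $M=Gv$, and $E=v(\Sigma)$. Then
\[
\pi(M)=E,\qquad\pi(\wh M)=\iota^{-1}(\wh M)=\wh E.
\]
\end{lemma}
\begin{proof}
The first equality holds because $\Sigma$ is the $G$-orbit of
$(\one,0)$. It implies $\pi(\wh M)\subseteq\wh E$. For $w\in M$, the
polynomial mapping $\ze\to w(x,\ze y)$ takes $\bbT$ into $M$. Its
value at $\ze=0$ is $w(x,0)=\iota(\pi(w))$. Hence
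$\iota(E)\subseteq\wh M$, and then $\iota(\wh E)\subseteq\wh M$. Thus,
$\wh E\subseteq\iota^{-1}(\wh M)\subseteq\pi(\wh M)\subseteq\wh E$.
\end{proof}
\begin{proposition}\label{orbit}
Let $Y\subset\bbC^m$ be elementary. Then there exist a standard module
$V$ of some group $G=\rU(2)^k$, a rational vector $v\in V$, and a
rational affine embedding $\vk:\bbC^m\to V$ such that, for $M=Gv$,
\begin{itemize}
\item[\rm(a)] $\vk^{-1}(\wh M)=\wh Y$;
\item[\rm(b)] if some point of $\wh Y\setminus Y$ lies on no analytic
disc in $\wh Y$, then some point of $\wh M\setminus M$ lies on no
analytic disc in $\wh M$;
\item[\rm(c)] the action factors through $(\rU(2)/\{\pm1\})^k$, the
invariant probability measure on $M$ is multiplicative on $P(M)$, and
$P(M)$ is antisymmetric.
\end{itemize}
\end{proposition}
\begin{proof}
Write $Y=\bigcup_a\bigcap_b\{g_{ab}\geq0\}$. Choose positive integers
$C,C'$ such that $Y\subseteq[-C,C]^{2m}$ and $g_{ab}\leq C'$ on this
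cube. Let $t\in\bbR^k$ consist of the variables $t_1,\dots,t_{2m}$ and
of one variable $t_{ab}$ for each pair $(a,b)$. Set
\begin{align*}
\Phi(t)&=C(2t_1-1,\dots,2t_{2m}-1)\in\bbR^{2m}=\bbC^m,\\
F(t)&=\prod\nolimits_a\sum\nolimits_b
\big(g_{ab}(\Phi(t))-C't_{ab}\big)^2.
\end{align*}
Then $F$ is a real polynomial and
\begin{equation}\label{param}
Y=\{\Phi(t):\ t\in[0,1]^k,\ F(t)=0\}.
\end{equation}
Put $q_j=x_j^2+y_j^2$. Fix an integer $d\geq\max\{1,\deg F\}$. For a
polynomial $f(t)$ of degree at most $d$, set
\[
f^\sharp=(q_1\cdots q_k)^d\,f(x_1^2/q_1,\dots,x_k^2/q_k)
\in\cP_{(2d,\dots,2d)}.
\]
The mapping
\[
v=(q_1,\dots,q_k,\,F^\sharp,\,\Phi^\sharp):\
(\bbC^2)^k\to\bbC^k\times\bbC\times\bbC^m
\]
is a rational vector in a standard module $V$. Let $E=v(\Sigma)$ and
$\vk(z)=\iota(\one,0,z)$.

On the unit sphere, $|q_j|\leq1$, and $q_j=1$ if and only if $x_j$ and
$y_j$ are real. Therefore, the part of $E$ over $\one\in\bbC^k$ is
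\[
E_1=\{(\one,F(t),\Phi(t)):\ t\in[0,1]^k\}.
\]
By Lemma~\ref{fibre},~(ii), the part of $\wh E$ over $\one$ is
$\wh E_1$. The coordinate in the middle factor is real on $E_1$. Hence
Lemma~\ref{fibre},~(i), and (\ref{param}) show that
\begin{equation}\label{face}
\wh E\cap\big(\{(\one,0)\}\times\bbC^m\big)=\{(\one,0)\}\times\wh Y.
\end{equation}
By the same lemma, applied twice, each disc in $\wh E$ which meets the
set (\ref{face}) is contained in it. Now (a) follows from
Lemma~\ref{retra}.

Let $z\in\wh Y\setminus Y$ lie on no disc in $\wh Y$. Then
$c=(\one,0,z)$ belongs to $\wh E\setminus E$ and lies on no disc in
$\wh E=\pi(\wh M)$. By Lemma~\ref{far}, some point of $\wh M$ over $c$
lies on no disc in $\wh M$. It is not in $M$, since $\pi(M)=E$. This
proves (b).

All the degrees $d_j$ which occur in $V$ are even, so
$\{\pm1\}^k$ acts trivially. Since the total degree of each summand is
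positive, averaging over the circle of scalars in $G$ takes each
polynomial $p$ on $V$ to the constant $p(0)$. Thus, the invariant
probability measure $\mu$ on $M$ represents $0$. If $f\in P(M)$ is
real, then $\int f^2\,d\mu=(\int f\,d\mu)^2$, whence $f$ is constant.
This proves (c).
\end{proof}
\begin{proof}[Proof of Theorem~\ref{arith}]
The implications (1)~$\Rightarrow$~(2) and (2)~$\Rightarrow$~(3)
follow from Propositions~\ref{compl} and~\ref{orbit}, respectively.
Assume (3). Clearly, $Z$ is compact and polynomially convex. Its
complement is the union of the rational open balls $B$ for which there
is a polynomial $p$ over $\bbQ(i)$ such that $|p|\leq1$ on $M$ and
$|p\circ\vk|>1$ on $B$. For given $p$ and $B$, this is a first order
sentence about $\bbR$, because $v$ and $\vk$ are rational. By Tarski's
theorem, these balls form a recursively enumerable family.
\end{proof}
\begin{proof}[Proof of Corollary~\ref{undec}]
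Let $I$ be a recursively enumerable nonrecursive set of positive
integers and $Z=\Lambda\setminus\{1/N:\,N\in I\}$. This set is compact
and polynomially convex. It is the intersection of the sets
$[0,\frac1{l+1}]\cup\{1/N:\,N\leq l,\ N\notin I_l\}$, where $I_l$ is
the part of $I$ listed in $l$ steps. By (\ref{effec}), $Z$ is
effectively closed. For $M$ and $\vk$ as in Theorem~\ref{arith},~(3),
we have $\vk(1/N)\in\wh M$ if and only if $N\notin I$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{univ}]
Let $U$ be as in Lemma~\ref{unise}. Its first coordinate $\tau$ is
real. By Lemma~\ref{fibre}, the fibre of $\wh U$ over $\tau$ is
$\hull(U_\tau)$, and each disc in $\wh U$ lies in one fibre. Hence
every polynomially convex compact subset of $\ov\bbD{}^n$ is a fibre
of $\wh U$. Alexander's set in $\bbT^2$, embedded into
$\bbC^2\times\{0\}\subseteq\bbC^n$, is a fibre of $U$. It provides a
point of $\wh U\setminus U$ which lies on no disc in $\wh U$. We apply
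Proposition~\ref{compl} to $U$, Proposition~\ref{orbit} to the
resulting elementary set, and restrict $\vk$ to
$\bbC\times\bbC^n\times\{0\}$. This gives an orbit $M\subset V$ of a
group $\rU(2)^k$ with all the stated properties.

Set $r=2k$, and let $G$ have semisimple rank at least $r$. Since its
Dynkin diagram has no cycles, there are $k$ pairwise nonadjacent
simple roots. Let $L$ be the connected centralizer of the subtorus on
which they vanish. It is a closed subgroup with the Lie algebra
$\mathfrak{su}(2)^k\oplus\bbR^l$, where $l\geq k$. Hence $L$ maps
homomorphically onto $\Ad(L)\times L/[L,L]\cong\SO(3)^k\times\bbT^l$,
and so onto
\[
(\SO(3)\times\bbT)^k\cong(\rU(2)/\{\pm1\})^k.
\]
By Proposition~\ref{orbit},~(c), $V$ is an $L$-module and $M=Lv$.
There exist a finite dimensional $G$-module $V'$ which contains $V$ as
an $L$-submodule, and a finite dimensional real $G$-module $W$ with a
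vector $w$ whose stable subgroup is $L$ (\cite[Ch.~0]{Br}). Set
$M'=G(w,v)\subset W^\bbC\oplus V'$. The projection of $M'$ to
$W^\bbC$ lies in $W$, so it is thin, and the fibre of $M'$ over $w$ is
$M$. By Lemma~\ref{fibre}, the fibre of $\hull(M')$ over $w$ is
$\wh M$, and any disc in $\hull(M')$ which meets it is contained in
it. Thus, $M'$ satisfies (a) and (b).
\end{proof}

\section{Analytic discs in maximal ideal spaces}
In this section, $G$ is an arbitrary compact Lie group and $A$ is an
invariant function algebra on $M=G/H$. A mapping $\la$ into $\cM_A$ is
holomorphic if $z\to\la(z)(f)$ is holomorphic for all $f\in A$. Let
$A_\fin$ be the union of all finite dimensional invariant subspaces of
$A$. It is a dense subalgebra of countable dimension, on which
$G^\bbC=G\exp(i\frg)$ acts by automorphisms. Hence $G^\bbC$ acts on
the set of unital homomorphisms $\vf:A_\fin\to\bbC$. The space $\cM_A$
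is its $G$-invariant subset defined by the inequalities
$|\vf(f)|\leq\|f\|$. For $\xi\in\frg$ and $f\in A_\fin$, the function
\begin{equation}\label{expsu}
z\to(e^{z\xi}\vf)(f)
\end{equation}
is a finite linear combination of exponentials $e^{iaz}$, $a\in\bbR$.

Let $\vf\in\cM_A$, and let $K$ be its stable subgroup in $G$. We call
$\vf$ {\it rigid} if $\xi\in\frg$ and $e^{i\xi}\vf\in\cM_A$ imply
$\xi\in\frk$. The set of rigid points is $G$-invariant.
\begin{lemma}\label{strip}
If $\vf$ is not rigid, then each of its neighbourhoods in $\cM_A$
contains an analytic disc.
\end{lemma}
\begin{proof}
Let $e^{i\xi}\vf\in\cM_A$ and $\xi\notin\frk$. The function
(\ref{expsu}) is bounded in the strip $0\leq\im z\leq1$, and its
modulus does not exceed $\|f\|$ on the boundary. By the
Phragm\'en--Lindel\"of principle, the same bound holds inside. Thus,
$z\to e^{z\xi}\vf$ maps the strip into $\cM_A$. This mapping is
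continuous, holomorphic in the interior, and takes $0$ to $\vf$. Since
$\xi\notin\frk$, it is not constant on any open set.
\end{proof}
Choose an increasing sequence of finite dimensional invariant
subspaces $A_n$ with the union $A_\fin$. Let $\vf_n$ be the
restriction of $\vf$ to $A_n$; it is a vector in the dual module
$A_n'$, which we equip with an invariant Hermitian norm.
\begin{lemma}\label{close}
Let $\vf$ be rigid. Then
\begin{itemize}
\item[\rm(a)] $G^\bbC\vf\cap\cM_A=G\vf$, and the stable subgroup of
$\vf$ in $G^\bbC$ is $K^\bbC$;
\item[\rm(b)] the orbit $G^\bbC\vf_n$ is closed for all sufficiently
large $n$.
\end{itemize}
\end{lemma}
\begin{proof}
If $ge^{i\xi}\vf\in\cM_A$, where $g\in G$ and $\xi\in\frg$, then
$\xi\in\frk$ and $ge^{i\xi}\vf=g\vf$. This implies (a).

Let $\frm$ be the orthogonal complement to $\frk$ for an invariant
inner product in $\frg$. The function
$\rho_\xi(t)=|e^{it\xi}\vf_n|^2$ is a combination of real exponentials
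with nonnegative coefficients. Hence it is convex, and it is bounded
for $t\geq0$ if and only if $\rho_\xi(t)\leq\rho_\xi(0)$ for all
$t\geq0$. Therefore, the unit vectors $\xi\in\frm$ with this property
form a compact set $C_n$. Clearly, $C_{n+1}\subseteq C_n$. If
$\xi\in\bigcap C_n$, then each function (\ref{expsu}) is bounded in
the upper halfplane, hence bounded by $\|f\|$ there. This gives
$e^{i\xi}\vf\in\cM_A$, contrary to the rigidity. Thus,
$C_n=\emptyset$ for large $n$.

Fix such an $n$. By the compactness of the unit sphere in $\frm$,
there is $T$ such that each $\rho_\xi$, $|\xi|=1$, exceeds
$\rho_\xi(0)+1$ somewhere in $(0,T]$. By convexity,
$\rho_\xi(t)\geq t/T$ for $t\geq T$. Hence the mapping
$(g,\xi)\to ge^{i\xi}\vf_n$ is proper on $G\times\frm$. Its image is
$G^\bbC\vf_n$, due to Mostow's decomposition
$G^\bbC=G\exp(i\frm)\exp(i\frk)$ (\cite{Mo}). This proves (b).
\end{proof}
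\begin{proof}[Proof of Theorem~\ref{dense}]
First, we show that any two rigid points $\vf,\psi$ lie in one
$G$-orbit. A polynomial $p$ on $A_n'$ is an element of the symmetric
algebra of $A_n$. It defines a function $f_p\in A_\fin$ such that
$p(\chi_n)=\chi(f_p)$ for all $\chi\in\cM_A$. If $p$ is invariant,
then $f_p$ is constant, so $p(\vf_n)=p(\psi_n)$. Invariant polynomials
separate closed orbits of the reductive group $G^\bbC$ (\cite{PV}). By
Lemma~\ref{close},~(b), the sets
$\{g\in G^\bbC:\,g\vf_n=\psi_n\}$ are nonempty for large $n$. They are
Zariski closed and decrease, hence they stabilize. Thus,
$\psi\in G^\bbC\vf$, and $\psi\in G\vf$ by Lemma~\ref{close},~(a).

Suppose that a nonempty open subset of $\cM_A$ contains no analytic
disc. By Lemma~\ref{strip}, it consists of rigid points. Then the
orbit of rigid points has an interior point, so it is open and closed.
By Shilov's idempotent theorem (\cite[Ch.~III]{Gam}), its
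characteristic function belongs to $A$. Being invariant, this function
is constant. Hence $\cM_A$ is a single rigid orbit.

Let $\vf$ be the evaluation at the base point of $M$. Then
$H\subseteq K$ and $A\subseteq C(G/K)$. The stable subgroups of the
vectors $\vf_n$ in $G^\bbC$ are algebraic and decrease to $K^\bbC$, so
they coincide with $K^\bbC$ for large $n$. For such $n$, the orbit
$G^\bbC\vf_n$ is a closed subvariety isomorphic to $G^\bbC/K^\bbC$.
Consequently, every regular function on $G^\bbC/K^\bbC$ is the
restriction of a polynomial $p$ on $A_n'$, and it coincides with
$f_p\in A$ on $G/K$. Regular functions are dense in $C(G/K)$ by the
Peter--Weyl theorem. Thus, $A=C(G/K)$ is self-conjugate.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al94} H.~Alexander, {\it A disc-hull in $\bbC^2$}, Proc.
Amer. Math. Soc. {\bf120} (1994), 1207--1209.
\bibitem{Al98} H.~Alexander, {\it Hulls of subsets of the torus in
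$\bbC^2$}, Ann. Inst. Fourier {\bf48} (1998), 785--795.
\bibitem{Br} G.E.~Bredon, {\it Introduction to compact transformation
groups}, Academic Press, 1972.
\bibitem{Gam} T.W.~Gamelin, {\it Uniform algebras}, Prentice-Hall,
1969.
\bibitem{Ga} R.~Gangolli, {\it Invariant function algebras on compact
semisimple Lie groups}, Bull. Amer. Math. Soc. {\bf71} (1965),
634--637.
\bibitem{Gi07} V.M.~Gichev, {\it Orbits of tori extended by finite
groups and their polynomial hulls: the case of connected complex
orbits}, arXiv:0704.1095.
\bibitem{Gi08} V.M.~Gichev, {\it Invariant function algebras on
compact commutative homogeneous spaces}, Mosc. Math. J. {\bf8} (2008),
697--709; arXiv:0907.2744.
\bibitem{Gi23} V.M.~Gichev, {\it Maximal ideal spaces of invariant
function algebras on compact groups}, Siberian Adv. Math. {\bf33}
(2023), 107--139.
\bibitem{GL} V.M.~Gichev, I.A.~Latypov, {\it Polynomially convex
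orbits of compact Lie groups}, Transform. Groups {\bf6} (2001),
321--331.
\bibitem{Hi} P.~Hieronymi, {\it Defining the set of integers in
expansions of the real field by a closed discrete set}, Proc. Amer.
Math. Soc. {\bf138} (2010), 2163--2168.
\bibitem{ISW} A.J.~Izzo, H.~Samuelsson Kalm, E.F.~Wold, {\it Presence
or absence of analytic structure in maximal ideal spaces}, Math. Ann.
{\bf366} (2016), 459--478.
\bibitem{Ka} W.~Kaup, {\it Bounded symmetric domains and polynomial
convexity}, Manuscripta Math. {\bf114} (2004), 391--398.
\bibitem{KZ} W.~Kaup, D.~Zaitsev, {\it On the CR-structure of compact
group orbits associated with bounded symmetric domains}, Invent. Math.
{\bf153} (2003), 45--104.
\bibitem{Ma} Yu.V.~Matiyasevich, {\it Hilbert's tenth problem}, MIT
Press, 1993.
\bibitem{Mo} G.D.~Mostow, {\it Some new decomposition theorems for
semi-simple groups}, Mem. Amer. Math. Soc. {\bf14} (1955), 31--54.
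\bibitem{PV} V.L.~Popov, E.B.~Vinberg, {\it Invariant theory},
Encyclopaedia Math. Sci., vol.~55, Springer, 1994.
\bibitem{St} G.~Stolzenberg, {\it A hull with no analytic structure},
J. Math. Mech. {\bf12} (1963), 103--111.
\bibitem{Ta} A.~Tarski, {\it A decision method for elementary algebra
and geometry}, University of California Press, 1951.
\bibitem{We} J.~Wermer, {\it Polynomially convex hulls and
analyticity}, Ark. Mat. {\bf20} (1982), 129--135.
\bibitem{Wo} J.A.~Wolf, {\it Translation-invariant function algebras
on compact groups}, Pacific J. Math. {\bf15} (1965), 1093--1099.
\end{thebibliography}
\end{document}
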